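\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Equilibrium Existence\\ for First-Price Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"utting, Fischer, and Parkes showed that the first-price position auction with a separate bid for each position has an efficient Bayes-Nash equilibrium with the same expected payments as the VCG mechanism. We prove this theorem in about a page. Against the equilibrium bids, an agent pays in expectation at least the VCG price of the position it obtains, no matter how it bids. The equilibrium property then follows from the truthfulness of VCG. The proof uses no derivatives, no induction, and no formula for allocation probabilities, and the value distribution need not have a density. The equilibrium bids can be higher on worse positions. In a separate appendix we show that the theorem remains true, with different bids, if the mechanism forbids this.
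\end{abstract}


\section{Introduction}

An equilibrium of a first-price auction is often much easier to guess than to verify. This is especially so when bids are vectors, because a deviating agent can change several components at once and the effects of these changes interact.

Position auctions are a case in point. Here $n$ agents compete for $k$ positions of qualities $\beta_1\geq\dots\geq\beta_k>0$, and position $j$ is worth $\beta_jv_i$ to agent $i$. The expressive generalized first-price (GFP) mechanism collects one bid per agent and position, fills the positions greedily from the top, and charges each winner its winning bid. D\"utting, Fischer, and Parkes~\cite{DFP} singled out this mechanism for its good behavior under both complete and incomplete information. Their main theorem states that for independent and identically distributed values it has an efficient Bayes-Nash equilibrium with the expected payments of the Vickrey-Clarke-Groves (VCG) mechanism.

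The equilibrium is easy to describe: on each position, bid the VCG payment you would expect to make if that position were yours. The verification in~\cite{DFP} takes six lemmata. It runs a backward induction over positions, differentiates a recursion for the allocation probabilities, checks a differential equation by matching alternating binomial sums, and determines the sign of a mixed derivative. This contrast suggests a question:
\begin{quote}
Can the equilibrium property be read off directly from the truthfulness of the VCG mechanism?
\end{quote}

\paragraph{Our contribution}

We show that it can. The link is a single inequality: if the other agents follow the equilibrium, then \emph{every} bid vector costs in expectation at least the VCG price of the position it wins.

To see why, suppose an agent wins position $j$ with the bid that type $x$ would make. This bid is the expected VCG price of the position given that the remaining opponents lie below $x$. They do lie below $x$, since the agent has beaten them. The only other thing the outcome reveals about them is that they lie below the previous winner, and this can only lower the expected price. A deviation therefore earns at most what the same assignment would earn at VCG prices, which is at most the truthful VCG utility. The equilibrium bid attains this bound.

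The argument treats all deviations at once. It applies to any numbers of agents and positions, to positions of equal quality, and to distributions without a density or with gaps in their support. Section~\ref{sec:monotone} takes up a separate matter, a mismatch in~\cite{DFP} between the formal definition of the bid space and the bids used in the proof. We show that the theorem holds under either reading.

\paragraph{Related work}

The position auction model goes back to Edelman, Ostrovsky, and Schwarz~\cite{EOS} and to Varian~\cite{Varian}. Theorem~\ref{thm:main} and the bids we use to prove it are taken from~\cite{DFP}; what we add is the verification. Our comments on the details of~\cite{DFP} refer to the 2013 preprint. The journal version likewise describes its method as an extension of the technique of Myerson~\cite{Myerson} to multi-dimensional bids. We use neither that technique nor revenue equivalence.

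With unrestricted bids, the greedy mechanism is strategically a sequence of first-price auctions in which no bids are disclosed. Sequential auctions of identical items were analyzed by Milgrom and Weber~\cite{MW}, and the expression of their equilibrium bids as conditional expectations of the Vickrey price is classical. The textbook treatment~\cite[Chapter~15]{Krishna} works backward from the last round using first-order conditions. Kittsteiner, Nikutta, and Winter~\cite{KNW} derived efficient equilibria when values decline from round to round, with and without price announcements, and in this sense anticipated the existence result. Conditioning on the types of earlier winners is a standard device in this literature, and we borrow it. Van Essen and Wooders~\cite{VW} showed that when winning bids are disclosed, a large class of deviations earns exactly the equilibrium payoff. This is close in spirit to the case of equality in our Lemma~\ref{lem:price}. We are not aware of an earlier proof that bounds the cost of arbitrary deviations by VCG prices.


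\section{Preliminaries}\label{sec:prelim}

There are $n$ agents with unit demand and quasi-linear utilities, and $k$ positions with qualities $\beta_1\geq\dots\geq\beta_k>0$. We treat being unassigned as receiving position $k+1$, whose quality, bid, and price are all zero, and write $\delta_s=\beta_s-\beta_{s+1}$. Agent $i$ values position $j$ at $\beta_jv_i$. The values $v_i$ are private and are drawn independently from a commonly known distribution $F$ on $[0,\bar v]$. We assume that $F$ is continuous, by which we mean only that it has no atoms.

In the \emph{expressive GFP mechanism} each agent submits a vector $b\in\reals_+^k$ of non-negative bids. For $j=1,\dots,k$ in turn, position $j$ goes to an unassigned agent whose bid on $j$ is highest, and this agent pays that bid. Ties may be broken by any rule. A profile of bidding functions is a \emph{Bayes-Nash equilibrium} if, for each agent and each value in $[0,\bar v]$, the prescribed bid vector maximizes the agent's expected utility given the bidding functions of the others. It is \emph{efficient} if the resulting assignment maximizes total value with probability one.

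We may assume that $n>k$. Otherwise let $k'<n$ be the number of positions with $\beta_j>\beta_n$. An agent who misses the first $k'$ positions receives quality $\beta_n$ whatever it bids, so it is optimal to bid zero on all later positions. Up to the constant $\beta_nv_i$ in the utility of agent $i$, what remains is the auction of $k'$ positions with qualities $\beta_j-\beta_n$. This change affects neither efficiency nor VCG payments, and if $k'=0$ there is nothing left to prove.

It is convenient to describe an agent by its \emph{quantile} $F(v_i)$, which is uniform on $[0,1]$. The quantile function $Q(q)=\min\{v\geq0: F(v)\geq q\}$ is bounded and left-continuous, has $Q(0)=0$, and satisfies $Q(F(v_i))=v_i$ almost surely. It is strictly increasing, because continuity of $F$ gives $F(Q(q))=q$.

Fix an agent with value $v$. Let $y_1\geq\dots\geq y_{n-1}$ be the quantiles of its opponents, and let $y_0=1$. The agent's \emph{VCG price} for position $j$ is
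\[
	p_j=\sum_{s=j}^k\delta_s\,Q(y_s).
\]
Let $r$ be the first $j\leq k$ with $Q(y_j)\leq v$, or $k+1$ if there is none. In the truthful equilibrium of the VCG mechanism the agent almost surely receives position $r$ and pays $p_r$. In the sum $\beta_jv-p_j=\sum_{s=j}^k\delta_s(v-Q(y_s))$, terms with $s<r$ are non-positive and terms with $s\geq r$ are non-negative. Hence
\begin{equation}\label{eq:vcg}
	\beta_jv-p_j\;\leq\;\beta_rv-p_r\qquad\text{for } j=1,\dots,k+1,
\end{equation}
which is the familiar reason why VCG is truthful.


\section{Incomplete Information Analysis}\label{sec:main}

We now prove the main result of D\"utting, Fischer, and Parkes.

\begin{theorem}[{\cite[Theorem~2]{DFP}}]\label{thm:main}
Let the values be independent draws from a continuous distribution with bounded support. Then the expressive GFP mechanism has an efficient Bayes-Nash equilibrium in which every agent, at every value, has the same expected payment as in the truthful equilibrium of the VCG mechanism.
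\end{theorem}

For a given position $j$, let $U_j\geq\dots\geq U_{n-1}$ be $n-j$ independent uniform draws from $[0,1]$, sorted. An agent with quantile $q$ will bid
\begin{equation}\label{eq:bid}
	b_j^*(q)=\sum_{s=j}^k\E\bigl[\delta_s\,Q(qU_s)\bigr]
\end{equation}
on this position. This is the expectation of $p_j$ when $y_j,\dots,y_{n-1}$ are sorted uniform draws from $[0,q]$. We need two facts about $b^*=(b_1^*,\dots,b_k^*)$, proved in Sections~\ref{sec:bids} and~\ref{sec:price}.

\begin{lemma}\label{lem:bids}
Each $b_j^*$ is strictly increasing and left-continuous, and $b_j^*(0)=0$.
\end{lemma}

\begin{lemma}\label{lem:price}
Suppose that an agent bids $b\in\reals_+^k$ while its opponents follow $b^*$, and let $J\in\{1,\dots,k+1\}$ be the position it receives. Then $\E[b_J]\geq\E[p_J]$, with equality if $b=b^*(q)$ for some $q\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
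If all agents follow $b^*$, then by Lemma~\ref{lem:bids} the positions are almost surely assigned in order of value, which is efficient. Now let an agent with value $v$ submit an arbitrary vector $b$. By Lemma~\ref{lem:price} and~\eqref{eq:vcg}, its expected utility satisfies
\[
	\E[\beta_Jv-b_J]\;\leq\;\E[\beta_Jv-p_J]\;\leq\;\E[\beta_rv-p_r].
\]
The right-hand side does not depend on $b$. For $b=b^*(F(v))$ the first inequality is tight by Lemma~\ref{lem:price}, and the second is tight because $J=r$ almost surely. This bid is therefore a best response, and its expected payment is $\E[p_r]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bids}}\label{sec:bids}

Almost surely $U_s>0$, and then $q\mapsto Q(qU_s)$ is strictly increasing, left-continuous, and zero at $q=0$. These properties pass to~\eqref{eq:bid}, the first because all $\delta_s\geq0$ and $\delta_k>0$, and the second by bounded convergence. \qed

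\subsection{Proof of Lemma~\ref{lem:price}}\label{sec:price}

For $j\leq k$ let $x_j=\max\{q\in[0,1]: b_j^*(q)\leq b_j\}$, which exists by Lemma~\ref{lem:bids}. On position $j$ the agent outbids opponents with quantile below $x_j$ and is outbid by those with quantile above $x_j$. The opponents are served in order of their quantiles, so if the agent is still unassigned when position $j$ is filled, its strongest remaining opponent has quantile $y_j$. Outside an event of probability zero we thus have
\[
	J=j\quad\Longleftrightarrow\quad y_1>x_1,\ \dots,\ y_{j-1}>x_{j-1},\ \text{ and }\ y_j<x_j .
\]

Condition on $J=j$ and on $y_1,\dots,y_{j-1}$, and put $z=\min\{x_j,y_{j-1}\}$. The only constraint on the other quantiles is then $z\geq y_j\geq\dots\geq y_{n-1}\geq0$. Sorted uniform draws have a constant joint density, so $(y_j,\dots,y_{n-1})$ is uniform on this set, that is, distributed as $(zU_j,\dots,zU_{n-1})$. By~\eqref{eq:bid} and Lemma~\ref{lem:bids},
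\[
	\E[\,p_j\mid J=j,\ y_1,\dots,y_{j-1}]\;=\;b_j^*(z)\;\leq\;b_j^*(x_j)\;\leq\;b_j .
\]
Averaging, and recalling that $p_{k+1}=b_{k+1}=0$, gives $\E[p_J]\leq\E[b_J]$. If $b=b^*(q)$, then $x_1=\dots=x_k=q$. In this case $J=j$ implies $y_{j-1}\geq q$, so $z=q$ and both inequalities are tight. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.


\section{Non-Increasing Bids}\label{sec:monotone}

The preliminaries of~\cite{DFP} formally require bid vectors to be positive and non-increasing. The equilibrium constructed there, which is $b^*$, meets neither requirement in general. Zero bids must be admitted in any case, since a lone agent has no optimal positive bid. As for monotonicity, take three agents with values uniform on $[0,1]$ and two positions with $\beta=(1,\gamma)$. Then
\[
	b_1^*(q)=\frac{(2-\gamma)\,q}{3}\qquad\text{and}\qquad b_2^*(q)=\frac{\gamma\,q}{2},
\]
so $b_1^*(q)<b_2^*(q)$ whenever $\gamma>4/5$ and $q>0$. The argument of~\cite{DFP} thus concerns the bid space $\reals_+^k$ used above. The restricted mechanism is a different game, but the conclusion holds for it as well.

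\begin{proposition}\label{pro:monotone}
Theorem~\ref{thm:main} remains true if the mechanism accepts only bids with $b_1\geq\dots\geq b_k\geq0$.
\end{proposition}

Appendix~\ref{app:monotone} constructs suitable bids, which takes more work, and verifies them by the same comparison with VCG prices. Nothing in Section~\ref{sec:main} depends on it.


\section{Conclusion and Future Work}

The expressive GFP mechanism inherits its efficient equilibrium from VCG because no deviation obtains positions at less than their VCG prices on average. The proof rests on one feature of the model: the event of winning a position reveals nothing about the remaining opponents except an upper bound on their values. This feature can fail if values are correlated, or if the greedy rule is replaced by one that maximizes the sum of accepted bids. It would be interesting to know what can take the place of Lemma~\ref{lem:price} in those settings.


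\appendix

\section{Proof of Proposition~\ref{pro:monotone}}\label{app:monotone}

The reduction to $n>k$ only sets the last bids to zero, so it still applies. For $j\leq k$ let
\[
	P_j(q)=\binom{n-1}{j-1}(1-q)^{j-1}q^{n-j}\qquad\text{and}\qquad w_j(q)=\frac{(n-j)P_j(q)}{q},
\]
so that $w_j$ is the density of $y_j$. Given bidding functions $a_1,\dots,a_k$ of the quantile, put $a_{k+1}=0$, $\mu_0=0$, and
\[
	e_j=\delta_jQ-a_j+a_{j+1},\qquad \mu_j=\sum_{s=1}^j\bigl(P_s\,a_s'-w_s\,e_s\bigr).
\]
The differential equation of~\cite{DFP} for unrestricted bids reads $P_ja_j'=w_je_j$. We impose the constraints $a_j\geq a_{j+1}$ by the standard device of projecting after each Euler step, as in Moreau's catching-up scheme. The $\mu_j$ play the role of Lagrange multipliers.

\begin{lemma}\label{lem:ironed}
There are bounded, strictly increasing, locally Lipschitz functions $a_1\geq\dots\geq a_k\geq0$ on $(0,1]$, with $q\,a_j'(q)$ bounded, such that almost everywhere $\mu_j\geq0$, with equality if $j=k$ or $a_j>a_{j+1}$.
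\end{lemma}

\begin{proof}
Fix $N>n$. We define non-negative, non-increasing vectors $a^m\in\reals^k$ for $m=n,\dots,N$, starting from $a^n=0$ and maintaining $e_j^m:=\delta_jQ(m/N)-a_j^m+a_{j+1}^m\geq0$. Given $a^m$ with $m<N$, let $c_j=a_j^m+(n-j)e_j^m/m$, and let $a^{m+1}$ minimize $\sum_jP_j(m/N)(a_j^{m+1}-c_j)^2$ among non-increasing vectors. Then
\begin{equation}\label{eq:kkt}
	\nu_j^m:=\sum_{s=1}^jP_s(m/N)\,(a_s^{m+1}-c_s)\geq0,\quad\text{with equality if $j=k$ or $a_j^{m+1}>a_{j+1}^{m+1}$,}
\end{equation}
because the first $j$ entries can always be raised together, and in the stated cases can also be lowered together.

Let $\{\ell,\dots,h\}$ be the maximal block of indices containing $j$ on which $a^{m+1}$ is constant. By~\eqref{eq:kkt} we have $\nu^m_j-\nu^m_{\ell-1}\geq0\geq\nu^m_h-\nu^m_{j-1}$, where $\nu_0^m=0$. With $C=n\beta_1\bar v$ it follows that
\[
	a_j^m\;\leq\;\min_{\ell\leq s\leq j}c_s\;\leq\;a_j^{m+1}\;\leq\;\max_{j\leq s\leq h}c_s\;\leq\;a_j^m+C/m .
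\]
If $j<h$, then $a_j^{m+1}=a_{j+1}^{m+1}$. If $j=h$, then $a_j^{m+1}\leq c_j\leq a_j^m+e_j^m\leq\delta_jQ(m/N)+a_{j+1}^{m+1}$. In both cases $e_j^{m+1}\geq0$, as required. Summing the inequalities $e_s^m\geq0$ also shows that $a_j^m\leq\beta_1\bar v$.

Place $a^m$ at $q=m/N$, interpolate linearly, and extend by zero to $[0,n/N]$. The resulting functions are uniformly bounded and have slopes in $[0,2C/q]$. By the Arzel\`a--Ascoli theorem they converge, along a subsequence of $N$, locally uniformly on $(0,1]$ to functions $a_1\geq\dots\geq a_k\geq0$ with the same bounds. The slopes then converge weakly to $a_j'$ in $L^2[\varepsilon,1]$ for every $\varepsilon>0$. Regard $e_j^m$ and
\[
	N\nu_j^m=\sum_{s=1}^j\Bigl(P_s(m/N)\cdot N(a_s^{m+1}-a_s^m)-w_s(m/N)\,e_s^m\Bigr)
\]
as step functions of $q$, with $m=\lfloor Nq\rfloor$. Since $Q$ is left-continuous, $e_j^m$ converges pointwise and boundedly to $e_j$. Hence $e_j\geq0$, and $N\nu_j^m$ converges weakly to $\mu_j$ on every $[\varepsilon,1]$. The claims about $\mu_j$ now follow from~\eqref{eq:kkt}, because near a point where $a_j>a_{j+1}$ the approximations eventually satisfy the same strict inequality.

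It remains to show strict monotonicity. Suppose some $a_j$ is constant on an open interval $I$, and take $j$ maximal with this property. Either $j=k$ and $\delta_kQ$ is strictly increasing, or $a_{j+1}$ is strictly increasing and hence smaller than $a_j$ on $I$. In both cases $\mu_j=0$ almost everywhere on $I$, and $e_j$ is strictly increasing and thus positive on $I$. Let $\ell\leq j$ be minimal such that $a_\ell(t)=a_j(t)$ for some $t\in I$. On $I\cap(0,t)$ the functions $a_\ell,\dots,a_j$ are then constant, and $\mu_{\ell-1}=0$ by minimality of $\ell$. Almost everywhere on this interval we obtain $0=\mu_{\ell-1}-\mu_j=\sum_{s=\ell}^jw_se_s>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:monotone}]
Take $a$ from Lemma~\ref{lem:ironed} and set $a(0)=0$. Then $a$ has the properties listed in Lemma~\ref{lem:bids}. We show that Lemma~\ref{lem:price} holds with $a$ in place of $b^*$ for every non-increasing $b$. The proof of Theorem~\ref{thm:main} then applies unchanged.

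Define, almost everywhere, the bounded functions
\[
	g_j=\delta_jQ+\frac{\mu_j-\mu_{j-1}}{w_j}=a_j-a_{j+1}+\frac{q\,a_j'}{n-j}.
\]
Integrating $(q^{n-j}a_j)'=(n-j)q^{n-j-1}(g_j+a_{j+1})$ from zero gives $a_j(q)=\E[g_j(qU_j)+a_{j+1}(qU_j)]$. Given $U_j$, the other $n-j-1$ draws are sorted uniform draws from $[0,U_j]$, so downward induction on $j$ yields $a_j(q)=\sum_{s=j}^k\E[g_s(qU_s)]$. This is~\eqref{eq:bid} with $g_s$ in place of $\delta_sQ$, and Section~\ref{sec:price} used only~\eqref{eq:bid} and Lemma~\ref{lem:bids}. Define the thresholds $x_j$ from $a$ as in that section, and let $A_s(t)=\Pr[J\leq s\mid y_s=t]$. The same argument gives
\begin{align*}
	\E[b_J]\;\geq\;\E\Bigl[\,\sum_{s=J}^kg_s(y_s)\Bigr]
	&=\E[p_J]+\sum_{s=1}^k\int_0^1(\mu_s-\mu_{s-1})A_s\,dt\\
	&=\E[p_J]+\sum_{s=1}^{k-1}\int_0^1\mu_s\,(A_s-A_{s+1})\,dt,
\end{align*}
where the last step uses $\mu_0=\mu_k=0$. If $b=a(q)$, the inequality is tight and every $A_s$ is the indicator of $t<q$, so $\E[b_J]=\E[p_J]$.

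For an arbitrary non-increasing $b$ it suffices, by Lemma~\ref{lem:ironed}, to show that $A_s(t)\geq A_{s+1}(t)$ whenever $a_s(t)=a_{s+1}(t)$ and $t\neq x_s$. If $t<x_s$, then $A_s(t)=1$. If $t>x_s$, then $a_{s+1}(t)=a_s(t)>b_s\geq b_{s+1}$, so $t>x_{s+1}$ as well. The agent then cannot win position $s$ when $y_s=t$, and can win neither $s$ nor $s+1$ when $y_{s+1}=t$. Both $A_s(t)$ and $A_{s+1}(t)$ are thus conditional probabilities of the event that $y_j<x_j$ for some $j<s$. Given $y_s=t$, the quantiles $y_1,\dots,y_{s-1}$ are $s-1$ sorted uniform draws from $[t,1]$. Given $y_{s+1}=t$, they are the highest $s-1$ of $s$ such draws. The extra draw can only raise them, so $A_s(t)\geq A_{s+1}(t)$.
\end{proof}

\end{document}
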